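\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S^{d-1}}
\newcommand{\aFS}{\alpha_{\mathrm{FS}}}
\newcommand{\bFS}{b_{\mathrm{FS}}^{(p)}}
\newcommand{\vt}{\vartheta}

\title[A short proof of the CKN symmetry threshold]
{A short proof of the symmetry threshold for the general-$p$
Caffarelli--Kohn--Nirenberg inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fan, Li, and Zhang recently showed that, for $1<p<d$ and $a<b<a+1$, the
nonnegative optimizers of the Caffarelli--Kohn--Nirenberg inequality are
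radial exactly on and above the general-$p$ Felli--Schneider curve. We
give a short proof of their theorem, with the sharp constant and the
equality cases, in every dimension $d\ge2$.

As in their work, the main step is a weighted isoperimetric inequality on
a cone. We prove it from the ordinary differential equation for the
meridian of a symmetrized minimizer. A minimum principle orders the two
principal curvatures, and one monotone quantity then leaves only the
centered sphere and, in the plane, one explicit curve with a corner. This
replaces the stability analysis, the Bochner identities, and the
multiplier estimates of the original proof.
\end{abstract}

\maketitle

\section{Introduction and main results}

The second variation of a rotation-invariant functional shows where its
radial minimizer becomes unstable. It is usually much harder to show that
no other function does better before that point. This paper concerns a
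problem in which the global question can be settled by differentiating two
explicit functions along a plane curve.

Let
\begin{equation}\label{eq:range}
 d\ge2,\quad 1<p<d,\quad a<a_c:=\frac dp-1,\quad a<b<a+1,\quad
 \frac1q=\frac1p-\frac{1+a-b}{d}.
\end{equation}
The Caffarelli--Kohn--Nirenberg (CKN) inequality \cite{CKN84} states that
\begin{equation}\label{eq:ckn}
 \left(\int_{\R^d}|x|^{-bq}|v|^q\,dx\right)^{1/q}
 \le C_{a,b}\left(\int_{\R^d}|x|^{-ap}|\nabla v|^p\,dx\right)^{1/p}
\end{equation}
on the completion $\mathcal D_a^{1,p}$ of $C_c^\infty(\R^d)$ in the norm
on the right. We take $C_{a,b}$ to be the best constant, and
$C^\star_{a,b}$ to be the best constant among radial functions. Put
$p'=p/(p-1)$, $\omega_{d-1}=|\Sp|$, and
\begin{equation}\label{eq:parameters}
 n=\frac d{1+a-b}>d,\qquad \alpha=\frac{d-p-ap}{n-p}>0,\qquad
 \aFS=\sqrt{\frac{d-1}{n-1}}.
\end{equation}
Then $q=np/(n-p)$, $b=a-a_c+d/q$, and
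\[
 \alpha^2(n-1)=p^{-2}(a_c-a)^2(q-p)\bigl((p-1)q+p\bigr).
\]
The right side increases with $q>p$. Solving a quadratic equation, we find
that $\alpha\le\aFS$ if and only if $b\ge\bFS(a)$, where
\[
 \bFS(a):=a-a_c+\frac{2d(p-1)(a_c-a)}
 {p\bigl((p-2)(a_c-a)+\sqrt{p^2(a_c-a)^2+4(p-1)(d-1)}\bigr)}.
\]

\subsection{Background}

For $p=2$, nonradial optimizers were found by Catrina and Wang
\cite{CW01}. Felli and Schneider \cite{FS03} located the instability
threshold $\aFS$, and Dolbeault, Esteban, and Loss \cite{DEL16} proved
symmetry up to it. For general $p$, Caldiroli and Musina \cite{CM13}
proved symmetry breaking for $\alpha>\aFS$ and conjectured that this range
is optimal. Parts of the complementary range were treated by Ciraolo and
Corso \cite{CC22} and by Alvino, Brock, Chiacchio, Mercaldo, and Posteraro
\cite{ABCMP17}. The latter authors reduced the equality
$C_{a,b}=C_{a,b}^\star$ to an isoperimetric conjecture for two power
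weights, which McGillivray \cite{M23} proved in the plane.

The problem was settled by Fan, Li, and Zhang \cite{FLZ26}. For $d\ge3$
they show that a symmetrized isoperimetric set is bounded, is smooth on
its axis, and is strictly star-shaped; the last step uses stability,
Jacobi fields, a moment identity, and a reflection. They then prove that
stationary radial graphs are spheres by a nonlinear Bochner inequality,
which requires two tuned multipliers and a delicate scalar estimate. For
$d=2$ they rely on \cite{M23}.

\subsection{Main results}

We give a new proof of the following statement, which is
\cite[Theorem~1.1]{FLZ26}.

\begin{theorem}[Fan--Li--Zhang]\label{thm:ckn}
Assume \eqref{eq:range}.
\begin{enumerate}[\rm(i)]
\item If $b\ge\bFS(a)$, then
\begin{equation}\label{eq:constant}
 C_{a,b}=C_{a,b}^\star
 =\frac{\alpha^{-(n-1)/n}}{n^{1/p}}\left(\frac{p-1}{n-p}\right)^{1/p'}
 \left[\frac{\omega_{d-1}}{p'}
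 \operatorname B\Bigl(\frac n{p'},\frac np\Bigr)\right]^{-1/n},
\end{equation}
where $\operatorname B$ is the beta function. The nonzero nonnegative
optimizers are the functions $A\,v_\star(\ell x)$ with $A,\ell>0$, where
$v_\star(x)=(1+|x|^{\alpha p'})^{-(n-p)/p}$.
\item If $b<\bFS(a)$, then $C_{a,b}>C^\star_{a,b}$, and so no optimizer
is radial.
\end{enumerate}
\end{theorem}

The geometric statement behind it concerns $\Omega=(0,\infty)\times\Sp$,
with
\[
 g_\alpha=dr^2+\alpha^2r^2g_{\Sp},\qquad d\mu=r^{n-1}\,dr\,d\theta .
\]
With $\operatorname{div}_\mu$ the divergence relative to $\mu$, the
perimeter of a measurable set $E\subset\Omega$ is
\begin{equation}\label{eq:perimeter}
 P_\alpha(E)=\sup\Bigl\{\int_E\operatorname{div}_\mu X\,d\mu:\
 X\in C_c^1(\Omega;T\Omega),\ |X|_{g_\alpha}\le1\Bigr\}.
\end{equation}
The centered ball $B_R=\{r<R\}$ has volume $M(R):=\omega_{d-1}R^n/n$ and
perimeter $M'(R)$.

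\begin{theorem}\label{thm:isop}
Let $n>d\ge2$ and $0<\alpha\le\aFS$. If $\mu(E)=\mu(B_R)$ with
$0<R<\infty$, then $P_\alpha(E)\ge P_\alpha(B_R)$. Equality holds only if
$E=B_R$ up to a null set.
\end{theorem}

This is \cite[Theorem~1.2]{FLZ26} for $d\ge3$, and it follows from
\cite[Theorem~1.1]{M23} for $d=2$. No result of either paper is used
below. Besides \eqref{eq:ckn} with some finite constant and the basic
theory of $BV$ functions \cite{M12}, we quote three classical results:
Bliss's one-dimensional inequality, the perimeter inequality for spherical
symmetrization, and the interior regularity of isoperimetric boundaries.
Each is stated where it is needed.

\subsection{Outline of the proof}

The proof has three steps.
\begin{enumerate}[(1)]
\item \emph{Reduction to plane arcs (Section~\ref{sec:reduction}).}
At $\alpha=\aFS$, minimizers exist and can be symmetrized. Away from the
axis, the boundary is then generated by arcs that solve an autonomous
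system of three equations.
\item \emph{Rigidity of the arcs (Section~\ref{sec:rigidity}).}
Let $D$ be the curvature of the meridian minus the principal curvature
along the parallels. A minimum principle gives $D\ge0$, and this forces
the arc to be a radial graph. Subtracting from $D$ a function of the
normal angle produces a quantity that is positive and increasing on every
nonspherical arc. For $d\ge3$ such an arc can then end neither on the axis
nor at the vertex.
\item \emph{Rearrangement (Section~\ref{sec:proofs}).}
Theorem~\ref{thm:isop} and the coarea formula reduce \eqref{eq:ckn} to
Bliss's inequality.
\end{enumerate}

The new part is step (2). The route through Theorem~\ref{thm:isop}, the
reduction to $\alpha=\aFS$, and the use of a symmetrized minimizer follow
\cite{ABCMP17,FLZ26}. Studying the meridian and comparing the two
principal curvatures is the strategy of Chambers \cite{Cha19} for
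log-convex densities. Identity \eqref{eq:W} is, in other variables, the
one integrated in \cite[Lemma~3.7]{FLZ26} to obtain the moment identity.
We add the minimum principle it implies (Lemma~\ref{lem:sign}) and the
monotonicity formula \eqref{eq:U}.

\begin{remark}
The argument needs no boundedness of minimizers, no second variation of
perimeter, and no analysis of tangent cones on the axis. It does not
recover \cite[Proposition~4.1]{FLZ26}, which classifies stationary radial
graphs without any symmetry assumption. Neither theorem requires that
statement.
\end{remark}

\section{Cone coordinates and the radial problem}

\subsection{Changes of variables}

As in \cite{DEL16,CC22}, write $v(x)=w(r,\theta)$ with $r=|x|^\alpha$ and
$\theta=x/|x|$. The length of the $g_\alpha$-gradient is given by
$|\nabla_\alpha w|^2=(\partial_rw)^2+(\alpha r)^{-2}|\nabla_\theta w|^2$.
From $d-p-ap=\alpha(n-p)$ and $d-bq=\alpha n$ we get
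\begin{equation}\label{eq:transform}
\begin{aligned}
 \int_{\R^d}|x|^{-ap}|\nabla v|^p\,dx
 &=\alpha^{p-1}\int_\Omega|\nabla_\alpha w|^p\,d\mu,\\
 \int_{\R^d}|x|^{-bq}|v|^q\,dx&=\alpha^{-1}\int_\Omega|w|^q\,d\mu .
\end{aligned}
\end{equation}

We also use $t=\log|x|$, so that $r=e^{\alpha t}$ and $\Omega$ becomes the
cylinder $\R\times\Sp$. Set
\[
 m=d-1,\qquad \beta=\alpha(n-1).
\]
Then $g_\alpha=\alpha^2r^2(dt^2+g_{\Sp})$ and $r^{n-1}=e^{\beta t}$. For
sets of locally finite perimeter, the Gauss--Green formula gives
\begin{equation}\label{eq:cylinder}
 \mu(E)=\alpha\int_Er^n\,dt\,d\theta,\qquad
 P_\alpha(E)=\int_{\partial^*E}r^{n-1}\,d\mathcal H^m,
\end{equation}
where $\mathcal H^m$ refers to the product metric $dt^2+g_{\Sp}$. Thus
$\mu$ and $P_\alpha$ are the volume and perimeter of $g_\alpha$ with the
single density $\alpha^{-m}r^{n-d}$. In the variable $x$, $P_\alpha$ is
the Euclidean perimeter in $\R^d\setminus\{0\}$ with weight
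$|x|^{\beta-m}$.

\subsection{The sharp radial inequality}

Bliss's theorem \cite{Bli30}, in the form of \cite[Lemma~2]{Tal76}, reads
as follows. Let $1<p<n$ be real and $q=np/(n-p)$. If $u$ is locally
absolutely continuous on $(0,\infty)$ and tends to $0$ at infinity, then
\begin{equation}\label{eq:bliss}
 \int_\Omega|u'(r)|^p\,d\mu\ge S\Bigl(\int_\Omega|u(r)|^q\,d\mu\Bigr)^{p/q},
\end{equation}
where
\[
 S=n\Bigl(\frac{n-p}{p-1}\Bigr)^{p-1}
 \Bigl[\frac{\omega_{d-1}}{p'}
 \operatorname B\Bigl(\frac n{p'},\frac np\Bigr)\Bigr]^{p/n}.
\]
Among nonzero nonincreasing $u$ of finite energy, equality holds exactly
for the positive multiples of dilates of
$u_\star(r)=(1+r^{p'})^{-(n-p)/p}$.

Both $|u_\star'|^p$ and $(u_\star/r)^p$ are $\mu$-integrable, so cutting
off near $0$ and $\infty$ shows that $v_\star\in\mathcal D_a^{1,p}$. By
\eqref{eq:transform}, $C^\star_{a,b}=\alpha^{-(n-1)/n}S^{-1/p}$ throughout
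the range \eqref{eq:range}. This is the number in \eqref{eq:constant}.

\section{Reduction of isoperimetric minimizers to plane arcs}
\label{sec:reduction}

In this section and the next, $n>d\ge2$ and $\alpha=\aFS$. Equivalently,
\begin{equation}\label{eq:threshold}
 \alpha\beta=m.
\end{equation}
Write $P=P_\alpha$ and $I=\inf\{P(E):\mu(E)=1\}$. The dilation
$r\mapsto cr$ multiplies $\mu$ by $c^n$ and $P$ by $c^{n-1}$, so
\begin{equation}\label{eq:profile}
 P(E)\ge I\,\mu(E)^{(n-1)/n}\qquad\text{whenever }0<\mu(E)<\infty.
\end{equation}
A \emph{minimizer} is a set with $0<\mu(E)<\infty$ that gives equality.

\subsection{Existence and symmetrization}

Fix $e\in\Sp$ and let $\vt=\arccos(\theta\cdot e)$. The symmetral $E^\#$
is obtained by replacing each slice $\{\theta:(r,\theta)\in E\}$ with the
cap of the same measure centered at $e$. Its indicator depends only on
$(t,\vt)$ and is nonincreasing in $\vt$.

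\begin{lemma}\label{lem:existence}
Minimizers exist, and $I>0$. If $E$ is a minimizer, so is $E^\#$.
\end{lemma}

\begin{proof}
Let $\mu(E_j)=1$ and $P(E_j)\to I$, and consider
$f_j=r^{n-1}\mathbf 1_{E_j}$ on the product cylinder. By
\eqref{eq:cylinder}, $\|f_j\|_{L^1}\le\omega_{d-1}/\beta+1/\alpha$, as one
sees by splitting at $r=1$. The total variation of $f_j$ is at most
$P(E_j)+\beta\|f_j\|_{L^1}$. The embedding $BV\subset L^{d/m}$ holds on
the cylinder, by summation over the slabs $\{i<t<i+1\}$. Hence
\[
 \int_{E_j}r^{(n-d)/m}\,d\mu=\alpha\int f_j^{d/m}\,dt\,d\theta\le C.
\]
Since $n>d$, no volume escapes to $r=\infty$. None escapes to $r=0$,
because $\mu(B_\varepsilon)\to0$. Local $BV$ compactness and lower
semicontinuity give a set $E$ with $\mu(E)=1$ and $P(E)=I$. A set of zero
perimeter is null or conull, so $I>0$.

The perimeter inequality for spherical symmetrization
\cite[Theorem~1.1]{CPS20} states the following. If $F\subset\R^d$ has
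finite Euclidean volume and perimeter, then for every Borel set
$J\subset(0,\infty)$ the perimeter of $F^\#$ in $\{|x|\in J\}$ is at most
that of $F$. Apply it to $F=E\cap\{1/j<|x|<j\}$ with $J\subset(1/j,j)$,
integrate the radial weight $|x|^{\beta-m}$, and let $j\to\infty$. This
gives $P(E^\#)\le P(E)$, while $\mu(E^\#)=\mu(E)$.
\end{proof}

\subsection{The meridian equations}

A \emph{stationary arc} is a solution
\[
 (r,\vt,\psi):(s_-,s_+)\to(0,\infty)\times(0,\pi)\times[0,\pi],
 \qquad -\infty\le s_-<s_+\le\infty,
\]
of the system
\begin{equation}\label{eq:ode}
 \dot r=-\alpha r\sin\psi,\qquad \dot\vt=\cos\psi,\qquad
 \dot\psi=r-\beta\cos\psi-(m-1)\sin\psi\cot\vt
\end{equation}
with the following two properties.
\begin{enumerate}[(a)]
\item The function $\rho:=r^{n-1}\sin^{m-1}\vt$ is integrable on
$(s_-,s_+)$.
\item At a finite endpoint, $r$ has a limit in $(0,\infty)$, and both
$\sin\vt$ and $\sin^{m-1}\vt\,\sin\psi$ tend to $0$.
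\end{enumerate}

\begin{lemma}\label{lem:meridian}
Let $E=E^\#$ be a minimizer, regarded as a subset of the strip
$\{(t,\vt)\}=\R\times(0,\pi)$. After a dilation and a change on a null
set, its boundary $\Gamma$ in the strip is a nonempty smooth embedded
curve, and every component of $\Gamma$ is traced by a stationary arc.
\end{lemma}

\begin{proof}
We use the following local regularity theorem
\cite[Corollary~3.8 and Section~3.10]{M03}. If a set minimizes perimeter
at fixed volume in a smooth Riemannian $d$-manifold with smooth positive
density, then the support $\Sigma$ of its perimeter measure is a smooth
embedded hypersurface outside a closed set of Hausdorff dimension at most
$d-8$, which is empty if $d\le7$.

Here the singular set is invariant under the orthogonal maps fixing $e$.
Their orbits off the axis $\{\sin\vt=0\}$ have dimension $d-2$, so
$\Sigma$ is smooth there. It is generated by a smooth embedded curve
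$\Gamma$, closed as a subset of the strip. This curve is nonempty because
$\mathbf 1_E$ is not a.e.\ constant.

In the product metric, write the outer unit normal as
$\nu=\cos\psi\,\partial_t+\sin\psi\,\partial_\vt$. Since $\mathbf 1_E$ is
nonincreasing in $\vt$, we may take $\psi\in[0,\pi]$. Parametrize a
component of $\Gamma$ by arc length, with
$(\dot t,\dot\vt)=(-\sin\psi,\cos\psi)$. The principal curvatures of
$\Sigma$ are $\dot\psi$ and, with multiplicity $m-1$, $\sin\psi\cot\vt$.
The set $E$ minimizes $P-I\mu^{(n-1)/n}$ without constraint, so the first
variation of \eqref{eq:cylinder} gives
\[
 \dot\psi+(m-1)\sin\psi\cot\vt+\beta\cos\psi=\lambda r,\qquad
 \lambda=\frac\beta n\,I\,\mu(E)^{-1/n}>0.
\]
A dilation makes $\lambda=1$, and \eqref{eq:ode} follows.

The component is not a loop. On a loop the monotone function $t$ would be
constant, and then $\vt$ would be strictly monotone. Hence the
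parametrization is injective, and (a) follows from $P(E)<\infty$.

At a finite endpoint, $(t,\vt)$ converges. The limit lies on the axis,
since $\Gamma$ is closed in the strip and has no boundary points. This
proves (b) for $m\ge2$. For $m=1$, the curve $\Sigma$ is smooth at the
limit point, and its outer normal there is fixed by reflection in the
axis. Thus $\sin\psi\to0$ as well.
\end{proof}

\section{Rigidity of stationary arcs}\label{sec:rigidity}

\begin{proposition}\label{prop:arcs}
A stationary arc traces one of the following curves:
\begin{enumerate}[\rm(i)]
\item $r=\beta$, $0<\vt<\pi$;
\item $r=\alpha n\cos(\alpha\vt)$, $0<\vt<\pi/(2\alpha)$. This case can
occur only if $d=2$ and $\alpha\ge1/2$.
\end{enumerate}
\end{proposition}

Suppose that $\psi$ takes the value $0$ or $\pi$. It has an extremum at
that point, so $0=\dot\psi=r-\beta\cos\psi$. Then $\psi=0$ and $r=\beta$
there, and uniqueness for \eqref{eq:ode}, together with (b), gives case
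(i). For the rest of the section we therefore assume
\begin{equation}\label{eq:nontrivial}
 0<\psi<\pi\quad\text{on }(s_-,s_+).
\end{equation}

\subsection{A minimum principle for the curvature difference}

Put
\begin{equation}\label{eq:D}
 k=\sin\psi\cot\vt,\qquad D=\dot\psi-k=r-\beta\cos\psi-mk,\qquad
 \gamma=\alpha(n-d)>0.
\end{equation}
Note that $\beta-\alpha=\alpha(n-2)$ and $\beta-\alpha m=\gamma$. From
\eqref{eq:ode}, \eqref{eq:D}, and \eqref{eq:threshold},
\begin{align*}
 \dot k&=D\cos\psi\cot\vt-\sin\psi\cos\psi,\\
 \beta\dot\psi-\alpha r&=\beta(D+k)-\alpha(D+\beta\cos\psi+mk)
 =\alpha(n-2)D+\gamma k-m\cos\psi .
\end{align*}
Insert these in $\dot D=(\beta\dot\psi-\alpha r)\sin\psi-m\dot k$. The
terms $m\sin\psi\cos\psi$ cancel, and we obtain
\begin{equation}\label{eq:basic}
 \frac d{ds}\bigl(D\sin^m\vt\bigr)
 =\bigl(\alpha(n-2)D+\gamma k\bigr)\sin\psi\,\sin^m\vt .
\end{equation}
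Equivalently, the function $W=r^{n-2}D\sin^m\vt$ satisfies
\begin{equation}\label{eq:W}
 \dot W=\gamma\,r^{n-2}\sin^2\psi\,\sin^{m-1}\vt\,\cos\vt .
\end{equation}

\begin{lemma}\label{lem:sign}
Under \eqref{eq:nontrivial}, $D\ge0$ and $\psi<\pi/2$ on $(s_-,s_+)$.
\end{lemma}

\begin{proof}
\emph{The endpoints.} By \eqref{eq:D},
\begin{equation}\label{eq:ends}
 D\sin^m\vt=(r-\beta\cos\psi)\sin^m\vt-m\cos\vt\,\sin^{m-1}\vt\,\sin\psi .
\end{equation}
So (b) gives $W\to0$ at a finite endpoint. Since $n>2$, \eqref{eq:ends}
also gives
\[
 |W|\le\rho+(\beta+m)\rho^{(n-2)/(n-1)}.
\]
At an infinite endpoint, (a) then shows that $W\to0$ along a sequence.

\emph{The sign of $D$.} Suppose that $W<0$ somewhere. By the endpoint
behavior, $W$ has a negative local minimum. At that point \eqref{eq:W}
forces $\vt=\pi/2$, and
\[
 0\le\ddot W=-\gamma\,r^{n-2}\sin^2\psi\,\cos\psi .
\]
Thus $\cos\psi\le0$ and $k=0$, so $D=r-\beta\cos\psi>0$. This contradicts
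$W<0$.

\emph{The bound on $\psi$.} By \eqref{eq:D},
\[
 m\dot\psi=(m-1)D+r-\beta\cos\psi,
\]
which is positive wherever $\psi\ge\pi/2$. If $\psi$ reaches $\pi/2$, it
therefore increases strictly from then on, and eventually
$\dot\vt\le-c<0$. Hence $s_+<\infty$, and $\vt\to0$ at $s_+$ by (b). Near
$s_+$, the nonnegative function $W$ is then strictly increasing by
\eqref{eq:W}. This contradicts $W\to0$.
\end{proof}

\subsection{A monotone quantity}

The term $\gamma k$ in \eqref{eq:basic} changes sign at the equator. We
remove it by subtracting from $D$ the function
\[
 G(\psi)=\frac{\gamma}{\sin^m\psi}\int_0^\psi\sin^{m+1}\tau\,d\tau,
 \qquad 0<\psi<\frac\pi2,
\]
which satisfies $0<G\le\gamma\pi/2$ and $G'+mG\cot\psi=\gamma\sin\psi$.
Since $\dot\psi=D+k$ and $\dot\vt\cot\vt=k\cot\psi$,
\[
 \frac d{ds}\bigl(G(\psi)\sin^m\vt\bigr)
 =\bigl(G'(\psi)D+\gamma k\sin\psi\bigr)\sin^m\vt .
\]
Subtract this from \eqref{eq:basic} and use
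$\alpha(n-2)-\gamma=\alpha(m-1)$. For $U=(D-G(\psi))\sin^m\vt$ we get
\begin{equation}\label{eq:U}
 \dot U=\bigl(\alpha(m-1)\sin\psi+mG(\psi)\cot\psi\bigr)\,D\sin^m\vt .
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:arcs}]
Assume \eqref{eq:nontrivial}. By Lemma~\ref{lem:sign}, $r$ decreases,
$\vt$ increases, and $\dot U\ge0$. We have $\vt\to0$ at $s_-$. This
follows from (b) if $s_-$ is finite. If $s_-=-\infty$, a positive limit of
$\vt$ would keep $\rho$ away from zero, contrary to (a).

Since $U\ge-G\sin^m\vt$ and $G$ is bounded, it follows that $U\ge0$
everywhere. Hence $D\ge G>0$, and \eqref{eq:U} shows that $U$ is
\emph{positive and strictly increasing}.

If $s_+$ were finite, \eqref{eq:ends} and (b) would give
$U\le D\sin^m\vt\to0$ at $s_+$. So $s_+=\infty$. Now
$\int\cos\psi\,ds\le\pi$ and $\sin\psi\ge1-\cos\psi$, so the first
equation of \eqref{eq:ode} gives $r\to0$ as $s\to\infty$. By \eqref{eq:U},
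\[
 \dot U\ge\alpha(m-1)\,U\sin\psi,
\]
which says that the positive function $r^{m-1}U$ is nondecreasing. But
$U\le r+m$ by \eqref{eq:ends}. This is impossible unless $m=1$.

Let $m=1$. Then $r^{n-1}\bigl(\cos\psi-r/(\alpha n)\bigr)$ is constant
along \eqref{eq:ode}, and the constant is zero because $r\to0$. Thus
$r=\alpha n\cos\psi$ and $\dot\psi=\alpha\cos\psi=\alpha\dot\vt$. Since
$\rho=r^{n-1}$ decreases, (a) shows that $s_-$ is finite, so $\psi\to0$
there by (b). Hence $\psi=\alpha\vt$. Finally, $r\to0$ gives
$\vt\to\pi/(2\alpha)$, and this limit is at most $\pi$. We are in case
(ii).
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

\subsection{Proof of Theorem~\ref{thm:isop}}

\begin{proof}
First let $\alpha=\aFS$, and let $E$ be any minimizer. Apply
Lemma~\ref{lem:meridian} to $E^\#$. The two curves of
Proposition~\ref{prop:arcs} intersect, because $0<\beta<\alpha n$, so
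$\Gamma$ is exactly one of them. Up to a null set, $E^\#$ is the side of
$\Gamma$ that has finite volume.

In case (ii) we cut the corner at the vertex. Here $d=2$ and
$\beta=1/\alpha\in(1,2]$. Extend $\vt$ to the usual angle in $(0,2\pi)$.
The map
\[
 \zeta=\beta^{-1}e^{\beta(t+i(\vt-\pi))}
\]
sends $\{|\vt-\pi|<\pi/(2\beta)\}$ conformally onto the right half-plane,
and by \eqref{eq:cylinder} it turns $P$ into Euclidean length. Along the
two branches of $\partial E^\#$, as $r\to0$, we have
$|\vt-\pi|\to\pi(1-\beta/2)$ and the tangents become radial. Their images
therefore leave $\zeta=0$ in the directions
\[
 \arg\zeta=\pm\frac\pi2\,\beta(2-\beta),\qquad 0\le\beta(2-\beta)<1 .
\]
Near $0$ they are $C^1$ graphs
$\operatorname{Im}\zeta=\pm h(\operatorname{Re}\zeta)$ with $h(0)=0$, and
the complement of $E^\#$ lies between them. For small $\varepsilon$, add
to $E^\#$ the region between the graphs with
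$\operatorname{Re}\zeta<\varepsilon$. The volume increases, and the
perimeter changes by
\[
 2h(\varepsilon)-2\int_0^\varepsilon\sqrt{1+h'(\tau)^2}\,d\tau<0 .
\]
This contradicts \eqref{eq:profile}.

Thus $E^\#$ is a centered ball. The slices of $E$ have the same measures
as those of $E^\#$, so $E$ is the same ball up to a null set. Minimizers
exist by Lemma~\ref{lem:existence}, and the theorem follows for
$\alpha=\aFS$.

For $\alpha<\aFS$, \eqref{eq:perimeter} gives $P_\alpha\ge P_{\aFS}$, and
the two perimeters agree on centered balls. Both the inequality and its
equality case carry over.
\end{proof}

\subsection{Rearrangement and equality cases}

The next lemma is the classical coarea argument (cf.\
\cite{Tal76,ABCMP17}). We include it to cover the equality case.

\begin{lemma}\label{lem:ps}
Let $0<\alpha\le\aFS$, and let
$0\le w\in W^{1,p}_{\mathrm{loc}}(\Omega)\cap L^q(\mu)$ with
$|\nabla_\alpha w|\in L^p(\mu)$. Then
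\[
 u(r)=\inf\{h\ge0:\mu(\{w>h\})\le M(r)\}
\]
is locally absolutely continuous on $(0,\infty)$, and
\begin{equation}\label{eq:ps}
 \int_\Omega|u'|^p\,d\mu\le\int_\Omega|\nabla_\alpha w|^p\,d\mu .
\end{equation}
If equality holds and $u$ is $C^1$ with $u'<0$, then $w=u$ a.e.
\end{lemma}

\begin{proof}
For $h\ge0$, we have $u(r)>h$ if and only if $\mu(\{w>h\})>M(r)$. So $u$
is nonincreasing, tends to $0$ at infinity, and is equimeasurable with
$w$. The function
\[
 \mathcal E(r)=\int_{\{w>u(r)\}}|\nabla_\alpha w|^p\,d\mu
\]
is bounded and nondecreasing. Let $r<R$. By equimeasurability, the set
$Z=\{u(R)<w<u(r)\}$ has measure at most $M(R)-M(r)$.
Theorem~\ref{thm:isop}, the coarea formula, and H\"older's inequality give
\begin{equation}\label{eq:chain}
\begin{aligned}
 M'(r)\bigl(u(r)-u(R)\bigr)
 &\le\int_{u(R)}^{u(r)}P_\alpha(\{w>h\})\,dh
 =\int_Z|\nabla_\alpha w|\,d\mu\\
 &\le\bigl(\mathcal E(R)-\mathcal E(r)\bigr)^{1/p}
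     \bigl(M(R)-M(r)\bigr)^{1/p'} .
\end{aligned}
\end{equation}
Summing over disjoint intervals and applying H\"older's inequality again,
we see that $u$ is locally absolutely continuous. Divide \eqref{eq:chain}
by $R-r$ and let $R\downarrow r$. This gives $|u'|^pM'\le\mathcal E'$
a.e., and integration yields \eqref{eq:ps}.

In the equality case, $|u'|^pM'=\mathcal E'$ a.e., so the two outer
difference quotients in \eqref{eq:chain} have the same limit. Since $u$ is
a diffeomorphism onto its range, Lebesgue's differentiation theorem gives
$P_\alpha(\{w>u(r)\})=M'(r)$ for a.e.\ $r$. Also
$\mu(\{w>u(r)\})=M(r)$. By Theorem~\ref{thm:isop}, $\{w>u(r)\}=B_r$ up to
a null set for a.e.\ $r$. Thus $w$ and $u$ have the same superlevel sets
at almost every height, and $w=u$ a.e.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:ckn}}

\begin{proof}
\emph{Symmetry.}
Let $\alpha\le\aFS$ and $0\ne v\in\mathcal D^{1,p}_a$, and let $w$
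correspond to $|v|$. By \eqref{eq:ckn} and \eqref{eq:transform},
Lemma~\ref{lem:ps} applies to $w$. Together with \eqref{eq:bliss}, it
gives
\[
 \int_\Omega|\nabla_\alpha w|^p\,d\mu\ge\int_\Omega|u'|^p\,d\mu
 \ge S\Bigl(\int_\Omega w^q\,d\mu\Bigr)^{p/q}.
\]
Hence $C_{a,b}=C^\star_{a,b}$. For a nonnegative optimizer, both
inequalities are equalities. The second makes $u$ a multiple of a dilate
of $u_\star$, and the first then gives $w=u$. So
$v(x)=A\,v_\star(\ell x)$. Conversely, all these functions attain
$C^\star_{a,b}$.

\smallskip\noindent\emph{Symmetry breaking.}
Let $\alpha>\aFS$. We repeat the instability argument of
\cite{FS03,CM13}. Write $u=u_\star$ and
\[
 J(w)=\frac1p\int_\Omega|\nabla_\alpha w|^p\,d\mu
 -\frac Sp\Bigl(\int_\Omega|w|^q\,d\mu\Bigr)^{p/q},\qquad
 c=S\Bigl(\int_\Omega u^q\,d\mu\Bigr)^{p/q-1}.
\]
For $\varphi\in C_c^\infty(0,\infty)$, the function
$\varepsilon\mapsto J(u+\varepsilon\varphi(r)\,\theta\cdot e)$ is smooth
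near $0$, since $u>0$ and $u'<0$. The function $\theta\cdot e$ has mean
zero and eigenvalue $m$ on $\Sp$. So the value and first derivative vanish
at $\varepsilon=0$, and the second derivative is a positive multiple of
\[
 Q(\varphi)=\int_0^\infty\Bigl[|u'|^{p-2}\Bigl((p-1)\varphi'^2
 +\frac{m\varphi^2}{\alpha^2r^2}\Bigr)-c(q-1)u^{q-2}\varphi^2\Bigr]
 r^{n-1}\,dr .
\]
Differentiating the radial equation
$-r^{1-n}(r^{n-1}|u'|^{p-2}u')'=c\,u^{q-1}$ gives
\[
 -\bigl((p-1)r^{n-1}|u'|^{p-2}u''\bigr)'+(n-1)r^{n-3}|u'|^{p-2}u'
 =c(q-1)r^{n-1}u^{q-2}u'.
\]
Testing this with $\chi^2u'$, where $\chi\in C_c^\infty(0,\infty)$, we
find
\[
 Q(\chi u')=\int_0^\infty\Bigl[(p-1)(r\chi')^2
 -\Bigl(n-1-\frac m{\alpha^2}\Bigr)\chi^2\Bigr]|u'|^pr^{n-3}\,dr .
\]
The weight $|u'|^pr^{n-3}$ is integrable, and $n-1>m/\alpha^2$. Take
$\chi(r)=\chi_0(\delta\log r)$ with $\chi_0\in C_c^\infty(\R)$ and
$\chi_0(0)=1$. By dominated convergence, $Q(\chi u')<0$ for small
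$\delta>0$. Thus $J$ is negative at a smooth compactly supported
perturbation of $u$, and \eqref{eq:transform} gives
$C_{a,b}>C^\star_{a,b}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABCMP17}
A.~Alvino, F.~Brock, F.~Chiacchio, A.~Mercaldo, and M.~R.~Posteraro,
Some isoperimetric inequalities on $\R^N$ with respect to weights
$|x|^\alpha$, \emph{J. Math. Anal. Appl.} \textbf{451} (2017), 280--318.

\bibitem{Bli30}
G.~A.~Bliss, An integral inequality, \emph{J. London Math. Soc.}
\textbf{5} (1930), 40--46.

\bibitem{CKN84}
L.~Caffarelli, R.~Kohn, and L.~Nirenberg, First order interpolation
inequalities with weights, \emph{Compositio Math.} \textbf{53} (1984),
259--275.

\bibitem{CPS20}
F.~Cagnetti, M.~Perugini, and D.~St\"oger, Rigidity for perimeter
inequality under spherical symmetrisation, \emph{Calc. Var. Partial
Differential Equations} \textbf{59} (2020); arXiv:1908.04865.

\bibitem{CM13}
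P.~Caldiroli and R.~Musina, Symmetry breaking of extremals for the
Caffarelli--Kohn--Nirenberg inequalities in a non-Hilbertian setting,
\emph{Milan J. Math.} \textbf{81} (2013), 421--430.

\bibitem{CW01}
F.~Catrina and Z.-Q.~Wang, On the Caffarelli--Kohn--Nirenberg
inequalities: sharp constants, existence (and nonexistence), and symmetry
of extremal functions, \emph{Comm. Pure Appl. Math.} \textbf{54} (2001),
229--258.

\bibitem{Cha19}
G.~R.~Chambers, Proof of the log-convex density conjecture,
\emph{J. Eur. Math. Soc.} \textbf{21} (2019), 2301--2332.

\bibitem{CC22}
G.~Ciraolo and R.~Corso, Symmetry for positive critical points of
Caffarelli--Kohn--Nirenberg inequalities, \emph{Nonlinear Anal.}
\textbf{216} (2022).

\bibitem{DEL16}
J.~Dolbeault, M.~J.~Esteban, and M.~Loss, Rigidity versus symmetry
breaking via nonlinear flows on cylinders and Euclidean spaces,
\emph{Invent. Math.} \textbf{206} (2016), 397--440.

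\bibitem{FLZ26}
S.~Fan, G.-D.~Li, and J.~Zhang, Symmetry and symmetry breaking for the
general-$p$ Caffarelli--Kohn--Nirenberg inequality, arXiv:2611.38792
(2026).

\bibitem{FS03}
V.~Felli and M.~Schneider, Perturbation results of critical elliptic
equations of Caffarelli--Kohn--Nirenberg type, \emph{J. Differential
Equations} \textbf{191} (2003), 121--142.

\bibitem{M12}
F.~Maggi, \emph{Sets of Finite Perimeter and Geometric Variational
Problems}, Cambridge University Press, 2012.

\bibitem{M23}
I.~McGillivray, Some isoperimetric inequalities in the plane with radial
power weights, arXiv:2104.01961.

\bibitem{M03}
F.~Morgan, Regularity of isoperimetric hypersurfaces in Riemannian
manifolds, \emph{Trans. Amer. Math. Soc.} \textbf{355} (2003), 5041--5052.

\bibitem{Tal76}
G.~Talenti, Best constant in Sobolev inequality, \emph{Ann. Mat. Pura
Appl.} \textbf{110} (1976), 353--372.

\end{thebibliography}

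\end{document}
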